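\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\jb}[2]{[\![#1,#2]\!]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Kan}{Kan}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
\textbf{Coordinatization theorems for simple noncommutative Jordan superalgebras}

\section*{Abstract}
\end{center}

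We describe the noncommutative Jordan superalgebras, of any dimension, that contain a given simple finite-dimensional superalgebra $A$ which is not supercommutative. Over an algebraically closed field of characteristic $0$ the description covers every such $A$ of dimension $>2$. It extends Popov's Kronecker factorization theorem for $D_t(\alpha,\beta,\gamma)$ to the exceptional values of $t$ and to the superalgebras $K_3(\alpha,\beta,\gamma)$, $U(V,f,\star)$, $K(\Gamma_n,\omega)$ and $\Gamma_n(\mathcal D)$. As a consequence we find all unital bimodules over these superalgebras and decide exactly when Kronecker factorization holds. We also prove that a Jordan superalgebra containing $\Kan(n)$, $n\ge2$, as a unital subalgebra is a Kantor double.

\section{Introduction}

Noncommutative Jordan algebras go back to Albert \cite{Alb}. Their simple finite-dimensional superanalogues were classified by Pozhidaev and Shestakov \cite{ps1,ps2,ps3}. In characteristic $0$, apart from supercommutative and quasiassociative superalgebras, there are five families: $D_t(\alpha,\beta,\gamma)$, $K_3(\alpha,\beta,\gamma)$, the quadratic superalgebras $U(V,f,\star)$, the Kantor doubles $K(\Gamma_n,\omega)$, and the nodal superalgebras $\Gamma_n(\mathcal D)$.

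A coordinatization theorem describes all algebras $U$ of a variety that contain a given algebra $A$ with the same unit. Its simplest form is a Kronecker factorization $U\cong Z\otimes A$. Such a factorization was obtained by Wedderburn for matrix algebras, by Jacobson \cite{JacK} for Cayley and Albert algebras, and by Mart\'{\i}nez and Zelmanov \cite{MZK} for the Kac superalgebra. For noncommutative Jordan algebras and superalgebras of degree $\geq3$, coordinatization is due to McCrimmon \cite{McC} and to Pozhidaev and Shestakov \cite{ps1}. In degree $2$ the answer is usually more complicated. Alternative algebras containing $M_2(\F)$ were described by L\'opez Sol\'{\i}s and Shestakov \cite{LS}, and Jordan algebras containing the symmetric $2\times2$ matrices by Laliena, L\'opez Sol\'{\i}s and Shestakov \cite{LLS}.

The work closest to ours is that of Popov \cite{Pop}. He proved Kronecker factorization for the superalgebras $D_t(\alpha,\beta,\gamma)$ which are not supercommutative and have $t\ne0,\pm1$, and also for the mutations of $M_{1,1}(\F)$ and $Q(2)$. For $K_3(\alpha,\beta,\gamma)$ and $D_{-1}(\frac12,\frac12,0)$ he found irreducible bimodules. Bimodules over the remaining superalgebras of degree $2$ are the subject of the sequel announced in \cite{Pop}; see also the thesis \cite{PopT}. We claim no novelty for the lists of irreducible finite-dimensional bimodules that follow from our results.

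For the Jordan superalgebra $\Kan(n)$, the irreducible bimodules were classified by Folleco Solarte and Shestakov \cite{FS}, following work of Shtern and of Mart\'{\i}nez and Zelmanov. Kashuba and Serganova \cite{KS} described the category of finite-dimensional bimodules in characteristic $0$. Shestakov and Umirbaev \cite{SU} showed that every irreducible bimodule is the Kantor double of a module over $\Gamma_n$. They also proved a coordinatization theorem for Poisson superalgebras containing $\Gamma_n$.

In this article we solve the coordinatization problem for all five families. Let $U$ be a noncommutative Jordan superalgebra containing a member $A$ of one of them, and assume that $A$ is not supercommutative.
\begin{itemize}
\item If $A=K_3(\alpha,\beta,\gamma)$, then $U$ is glued from $Z\otimes A$ and a noncommutative Jordan superalgebra $B$ by two linear maps (Theorem \ref{thK3}).
\item If $A=U(V,f,\star)$, which includes $D_1(\alpha,\beta,\gamma)$, then $U$ is a quadratic superalgebra over a supercommutative ring. The only exceptions occur for the mutations of $M_2(\F)$, and we describe them as well (Theorem \ref{thQuad}).
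\item If $A=K(\Gamma_n,\omega)$, which includes $D_{-1}(\frac12,\frac12,0)$, then $U$ is a Kantor double (Theorem \ref{thKan}). For $n\ge2$ this also holds when $\omega=0$, so the result of \cite{SU} extends from irreducible bimodules to all Jordan superalgebras containing $\Kan(n)$.
\item If $A=\Gamma_n(\mathcal D)$ with $n\ge2$, then $U$ is a generic Poisson superalgebra (Theorem \ref{thNodal}).
\end{itemize}
There is no restriction on $\dim U$. The characteristic only has to be different from $2$, and in the last case also from $3$. Over an algebraically closed field of characteristic $0$, these theorems and the known ones cover every simple finite-dimensional $A$ that is not supercommutative, except the two-dimensional superalgebra $Q(1)$ and its mutations (Theorem \ref{thMain}). For these we only show that Kronecker factorization fails. This is enough to list all $A$ for which it holds (Corollary \ref{corKron}).

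Section 2 contains the definitions and the Peirce relations. In Section 3 we treat $D_t(\alpha,\beta,\gamma)$, $K_3(\alpha,\beta,\gamma)$ and $U(V,f,\star)$ by a common method. Section 4 deals with Kantor doubles and Section 5 with $\Gamma_n(\mathcal D)$. In Section 6 we describe bimodules and combine the results.

\section{Preliminaries}

\subsection{Notations and defining identities}
The ground field $\F$ has characteristic $\ne2$. Subspaces, modules and tensor products are graded, and commutators of operators are supercommutators. Operators act on the left. A \emph{unital subalgebra} is one with the same unit.

We use the sign rule: a multilinear formula is written as if all its variable arguments were even. It is then a formula in the Grassmann envelope, and its superversion is obtained by inserting the usual signs. When we substitute specific odd elements, we display the signs or write $\pm$.

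In a superalgebra $U$ put
\[
a\circ b=\tfrac12(ab+ba),\quad \{a,b\}=\tfrac12(ab-ba),\quad T_au=a\circ u,\quad X_au=\{a,u\},\quad D_{a,b}=[T_a,T_b].
\]
The superalgebra $U^{(+)}=(U,\circ)$ is \emph{Jordan} if it satisfies the linearized Jordan identity. This identity has the two operator forms
\begin{gather}
D_{a\circ b,c}+D_{b\circ c,a}+D_{c\circ a,b}=0,\label{cyc}\\
T_aT_bT_c+T_cT_bT_a+T_{(a\circ c)\circ b}=T_aT_{b\circ c}+T_bT_{a\circ c}+T_cT_{a\circ b}.\label{jord}
\end{gather}
Every $D_{a,b}$ is then a derivation. For any derivation $E$ we have $[E,T_a]=T_{Ea}$ and $[E,D_{a,b}]=D_{Ea,b}+D_{a,Eb}$.

\begin{Def}
A \emph{bracket} on a Jordan superalgebra is an even superanticommutative product $\{\cdot,\cdot\}$ such that every $X_a$ is a derivation. A superalgebra $U$ is \emph{noncommutative Jordan} if $U^{(+)}$ is Jordan and $\{\cdot,\cdot\}$ is a bracket on it. It is a \emph{generic Poisson} superalgebra if, in addition, $U^{(+)}$ is associative.
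\end{Def}

This agrees with the usual definition by identities \cite{ps2,Pop}. For $\lambda\neq\frac12$ the \emph{mutation} $U^{(\lambda)}$ is obtained by multiplying the bracket by $2\lambda-1$. A superalgebra is \emph{quasiassociative} if, after extension of scalars, it is a mutation of an associative one. A \emph{bimodule} over $A$ is a superspace $M$ with two actions of $A$ such that the split null extension $A\oplus M$ is noncommutative Jordan. We write $\Reg(A)$ for the regular bimodule. The \emph{opposite} of a bimodule is obtained by changing its parity.

From now on $U$ denotes a noncommutative Jordan superalgebra.

\subsection{Peirce decomposition}
Let $e$ be an even idempotent of a Jordan superalgebra $J$. Then $J=J_0\oplus J_1\oplus J_2$, where $T_e$ acts on $J_i$ as $i/2$. Put $J_+=J_0+J_2$. The spaces $J_0$ and $J_2$ are orthogonal subalgebras, $J_+\circ J_1\subseteq J_1$ and $J_1\circ J_1\subseteq J_+$ \cite{Jac}. For $c=c_2+c_0\in J_+$ and $z,w\in J_1$ we write
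\[
\bar c=c_2-c_0,\qquad c\cdot z=2c\circ z,\qquad z\circ w=\pr zw_2+\pr zw_0,\quad \pr zw_i\in J_i .
\]
The expression $c\cdot c'\cdot z$ means $c\cdot(c'\cdot z)$.

The next two lemmas are forms of the classical Peirce relations \cite{Jac,McC,ps1}. We include their proofs to fix the normalizations.

\begin{Lem}\label{PJ}
Let $\{i,j\}=\{0,2\}$, $c,c'\in J_i$, $b\in J_j$ and $z,z',w\in J_1$. Then\\
$1)$ $2(c\circ c')\cdot z=c\cdot c'\cdot z+c'\cdot c\cdot z$ and $c\cdot b\cdot z=b\cdot c\cdot z;$\\
$2)$ $\pr{c\cdot z}w_i=c\circ\pr zw_i-D_{z,w}c$ and $\pr z{c\cdot w}_i=c\circ\pr zw_i+D_{z,w}c;$\\
$3)$ $\pr{c\cdot z}w_j=\pr z{c\cdot w}_j;$\\
$4)$ $\overline{z\circ w}\cdot z'+\overline{w\circ z'}\cdot z+\overline{z'\circ z}\cdot w=0;$\\
$5)$ $D_{e,c}=0$ and $D_{c,z}=D_{e,\bar c\cdot z}$.
\end{Lem}
\begin{proof}
Point 5) is \eqref{cyc} for the triples $(e,e,c)$ and $(e,c,z)$. Evaluating $D_{c,z}=D_{e,\bar c\cdot z}$ at $c'$ and at $b$ gives 1). Evaluating it at $w$ gives 3) and the equality $2c\circ\pr zw_i=\pr{c\cdot z}w_i+\pr z{c\cdot w}_i$. Since $2D_{z,w}c=z\circ(c\cdot w)-(c\cdot z)\circ w$, we get 2). Finally, 4) is \eqref{cyc} for $(z,w,z')$, evaluated at $e$.
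\end{proof}

Now let $J=U^{(+)}$. We write $U_i=J_i$, $U_+=J_+$ and $\delta=X_e$.

\begin{Lem}\label{PU}
The spaces $U_0$ and $U_2$ are orthogonal subalgebras of $U$. For $c,c'\in U_+$ and $z,w\in U_1$ we have\\
$1)$ $\delta c=0$, $\delta z\in U_1$, $\delta(c\cdot z)=c\cdot\delta z$ and $\delta z\circ w=-z\circ\delta w;$\\
$2)$ $\{c,z\}=\bar c\cdot\delta z;$\\
$3)$ $\{z,w\}=2\,\overline{\delta z\circ w}+z\times w$, where $z\times w\in U_1$ and $(c\cdot z)\times w=z\times(c\cdot w)=c\cdot(z\times w);$\\
$4)$ $\{c,c'\}\cdot z=4D_{\bar c,c'}\delta z;$\\
$5)$ $\{\bar c,z\circ w\}=-2D_{\delta z,w}c$.
\end{Lem}
\begin{proof}
The derivation $\delta$ kills $e$, so it preserves the Peirce spaces. Also $\delta u=\{e\circ e,u\}=2e\circ\delta u$, so $\delta U\subseteq U_1$. This proves 1). In particular $X_ce=0$, so $X_c$ preserves the Peirce spaces too, and the first assertion follows.

Point 2) follows from $\{e\circ c,z\}=e\circ\{c,z\}+c\circ\delta z$. The first formula in 3) follows from $\{z,e\circ w\}=e\circ\{z,w\}-\delta z\circ w$. The second follows by taking the $U_1$-component in the Leibniz rule for $X_z(c\cdot w)$. Point 4) is the Leibniz rule for $X_c(c'\cdot z)$. Point 5) follows from the Leibniz rule for $X_c(z\circ w)$, from 1) and 2), and from Lemma \ref{PJ}, 2).
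\end{proof}

\subsection{Examples and classification}\label{examples}

\subsubsection{The superalgebras $D_t(\alpha,\beta,\gamma)$ and $K_3(\alpha,\beta,\gamma)$}
The Jordan superalgebra $D_t$ is spanned by orthogonal idempotents $e_1,e_2$ with sum $1$ and by an odd space $W=\F x+\F y$, with
\begin{equation}\label{Wt}
e_i\circ u=\tfrac12u,\qquad u\circ v=f(u,v)(e_1+te_2),\qquad u,v\in W.
\end{equation}
Here $f$ is the alternating form with $f(x,y)=1$. We always take $e=e_1$. By Lemma \ref{PU}, a bracket on $D_t$ is determined by the traceless operator $\delta|_W$. Every such operator occurs \cite{ps1,Pop}. The superalgebra $D_t(\alpha,\beta,\gamma)$ is given by
\[
\delta x=(\alpha-\tfrac12)x+\beta y,\qquad \delta y=\gamma x-(\alpha-\tfrac12)y .
\]
It is simple for $t\ne0$. The superalgebra $K_3(\alpha,\beta,\gamma)$ is the simple ideal $\F e_1+W$ of $D_0(\alpha,\beta,\gamma)$.

\subsubsection{The superalgebra $U(V,f,\star)$}
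Let $f$ be a nondegenerate even supersymmetric form on a finite-dimensional superspace $V$. Let $\star$ be a superanticommutative product on $V$ with $f(u\star v,w)=f(u,v\star w)$. Then $U(V,f,\star)=\F1\oplus V$, with $uv=f(u,v)1+u\star v$. This family includes $D_1(\alpha,\beta,\gamma)$ and $M_2(\F)$.

Suppose that $\star\ne0$ and that $\F$ is closed under square roots. The form $f(u\star v,w)$ is even and nonzero, so $V_{\bar0}\star V\ne0$. Anisotropic vectors span $V_{\bar0}$, so there is $h\in V_{\bar0}$ with $f(h,h)=1$ and $h\star V\ne0$. Put $e=e_1=\frac12(1+h)$, $e_2=1-e_1$ and $W=h^\perp$. Then \eqref{Wt} holds with $t=1$, and $0\ne\delta W\subseteq W$. Since $\delta$ is even and skew, $\dim W\ge2$.

\subsubsection{The superalgebra $K(P,\omega)$}
Let $P$ be a unital associative supercommutative superalgebra with a superanticommutative product $\jb\cdot\cdot$. Its \emph{Kantor double} $\Kan(P)=P\oplus Px$, where $x$ is odd, is the supercommutative superalgebra with
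\[
a\circ b=ab,\qquad a\circ bx=(ab)x,\qquad ax\circ bx=(-1)^{|b|}\jb ab .
\]
The product $\jb\cdot\cdot$ is a \emph{Jordan bracket} if $\Kan(P)$ is Jordan. Poisson brackets are Jordan \cite{Kan}, and every Jordan bracket satisfies \cite{KM}
\begin{equation}\label{KMid}
\jb a{bc}=\jb abc+\jb acb-\jb a1bc,\qquad \sum_{\rm cyc}\jb a{\jb bc}=\sum_{\rm cyc}\jb a1\jb bc .
\end{equation}
For $\omega\in P_{\bar0}$ the formulas
\[
\{ax,bx\}=(-1)^{|b|}\omega ab,\qquad \{P,\Kan(P)\}=0
\]
define a bracket on $\Kan(P)$. Indeed, $X_{ax}$ is the product of $T_{\omega a}$ and the derivation $b\mapsto0$, $bx\mapsto(-1)^{|b|}b$. We denote the resulting noncommutative Jordan superalgebra by $K(P,\omega)$.

Let $\Gamma_n$ be the Grassmann superalgebra on $\xi_1,\dots,\xi_n$, with the Poisson bracket $\jb{\xi_i}{\xi_j}=-\delta_{ij}$, and let $\Kan(n)=\Kan(\Gamma_n)$. Up to scaling the bracket, $K(\Gamma_n,\omega)$ is the superalgebra $J(\Gamma_n,\omega)$ of \cite{ps2}. Put $y=\xi_1$, $h=x\circ y$ and $e_{1,2}=\frac12(1\pm h)$. Then $e_1,e_2,x,y$ span a unital subalgebra $\Kan(1)=D_{-1}$ of $\Kan(n)$. In $K(\Gamma_1,\omega)$ we have $\delta x=-\frac12\omega y$ and $\delta y=0$. Hence the $K(\Gamma_1,\omega)$ are exactly the superalgebras $D_{-1}(\alpha,\beta,\gamma)$ with $\delta|_W$ nilpotent.

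\subsubsection{The classification}
By $\Gamma_n(\mathcal D)$ we denote any simple noncommutative Jordan superalgebra $A$ with $A^{(+)}=\Gamma_n$. For $n=1$ and $\F$ algebraically closed, this is a mutation of the associative superalgebra $Q(1)$.

\begin{Th}[\cite{ps1,ps2}]\label{class}
Let $\F$ be algebraically closed of characteristic $0$. A simple finite-dimensional noncommutative Jordan superalgebra which is not nil is supercommutative, or is a mutation of $M_{m,n}(\F)$ or $Q(n)$, or is one of $D_t(\alpha,\beta,\gamma)$, $K_3(\alpha,\beta,\gamma)$, $U(V,f,\star)$, $K(\Gamma_n,\omega)$, $\Gamma_n(\mathcal D)$.
\end{Th}

As in \cite{Pop}, nil superalgebras are not counted as simple.

\subsection{Uniqueness of brackets}

\begin{Lem}\label{rigid}
Let a Jordan superalgebra $J$ contain $D_t$, $t\ne1$, as a unital subalgebra. Then\\
$1)$ $J_1=J_+\cdot W;$\\
$2)$ if $t\neq0$, then two brackets on $J$ that agree on $D_t\times D_t$ are equal.
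\end{Lem}
\begin{proof}
For $z\in J_1$ we have $\overline{x\circ y}\cdot z=(1-t)z$, so 1) follows from Lemma \ref{PJ}, 4).

The difference of two brackets is a bracket, so for 2) consider a bracket vanishing on $D_t$. By 1) and Lemma \ref{PU}, 1) and 3), we have $\delta=0$ and $\times=0$. Hence $\{J,J_1\}=0$ and $\{J_i,J_i\}\cdot W=0$ for $i=0,2$. If $c\in J_i$ and $c\cdot W=0$, then $c\circ\pr xy_i=0$ by Lemma \ref{PJ}, 2). As $t\ne0$, this gives $c=0$.
\end{proof}

In particular, $U$ is supercommutative whenever it contains the Jordan superalgebra $D_t$, $t\ne0,1$, as a unital subalgebra. For split null extensions this was proved in \cite[Section 7]{Pop}.

\section{Coordinatization for \texorpdfstring{$D_t(\alpha,\beta,\gamma)$, $K_3(\alpha,\beta,\gamma)$ and $U(V,f,\star)$}{Dt, K3 and U(V,f,*)}}

\subsection{The coordinate superalgebra}
Let $A$ be a superalgebra $D_t(\alpha,\beta,\gamma)$ or $U(V,f,\star)$ which is not supercommutative, written in the form \eqref{Wt}. Thus $0\ne\delta W\subseteq W$, and either $t=1$ or $W$ is odd of dimension $2$. \emph{In this section we exclude the case where $t=-1$ and $\delta|_W$ is nilpotent.} Let $A$ be a unital subalgebra of $U$.

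For $u,v,w\in W$ we have
\begin{equation}\label{osp}
D_{u,v}w=\tfrac{1+t}2\big(f(v,w)u-f(u,w)v\big).
\end{equation}
For $t\ne-1$ these operators span the Lie superalgebra $\mathfrak{osp}(W)\cong\Lambda^2W$, and $\mathfrak{osp}(W)W=W$. Unless $W$ is even of dimension $2$, this Lie superalgebra is perfect and acts irreducibly on $W$. The use of its action below is inspired by \cite{MZK} and \cite[Section 5]{Pop}.

\begin{Lem}\label{kill}
$D_{u,v}U_+=0$ for all $u,v\in W$.
\end{Lem}
\begin{proof}
Let $W'=\{w\in W: D_{w,W}U_+=0\}$. Since $\{U_+,W\circ W\}=0$, Lemma \ref{PU}, 5) gives $\delta W\subseteq W'$. If $t=-1$, or if $W$ is even of dimension $2$, then $\delta|_W$ is invertible and we are done.

In the other cases $W$ is irreducible under the operators \eqref{osp}. The relation $[D_{u,v},D_{w,w'}]=D_{D_{u,v}w,w'}+D_{w,D_{u,v}w'}$ shows that $W'$ is invariant under them. As $W'\ne0$, we get $W'=W$.
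\end{proof}

\begin{Lem}\label{phitau}
There are even linear maps $\varphi:U_0\to U_2$ and $\tau:U_2\to U_0$ such that, for $a\in U_2$, $b\in U_0$ and $u,v\in W$,
\begin{gather*}
(a\cdot u)\circ v=f(u,v)(a+\tau(a)),\qquad (b\cdot u)\circ v=f(u,v)(\varphi(b)+tb),\\
\tau(a)\cdot u=ta\cdot u,\qquad \varphi(b)\cdot u=b\cdot u,\qquad \varphi\tau=t\,{\rm id},\qquad \tau\varphi=t\,{\rm id}.
\end{gather*}
The map $U_2\otimes W\to U_1$, $a\otimes u\mapsto a\cdot u$, is injective.
\end{Lem}
\begin{proof}
Put $t_2=1$ and $t_0=t$. Let $c\in U_i$ and $j=2-i$. By Lemmas \ref{kill} and \ref{PJ}, 2), we have $\pr{c\cdot v}w_i=t_if(v,w)c$. Hence $U_i\otimes W\to U_1$ is injective when $t_i\ne0$.

Put $r(v,w)=\pr{c\cdot v}w_j-t_jf(v,w)c$. This is symmetric in $v,w$ by Lemma \ref{PJ}, 3), and
\[
(c\cdot v)\circ w=(1+t)f(v,w)c+r(v,w),\qquad \overline{(c\cdot v)\circ w}=(1-t)f(v,w)c\pm r(v,w),
\]
where the sign depends only on $i$. By \eqref{osp}, the equality $D_{u,v}(c\cdot w)=c\cdot D_{u,v}w$ becomes
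\[
r(v,w)\cdot u-r(u,w)\cdot v=0.
\]
Apply Lemma \ref{PJ}, 4) to $(u,v,c\cdot w)$. The terms with the factor $1-t$ cancel, by the same relation for $(u,v,w)$. What remains is
\[
r(v,w)\cdot u+r(u,w)\cdot v=0.
\]
Therefore $\pr{c\cdot v}w_j\cdot u=t_jf(v,w)c\cdot u$.

If $t_j\ne0$, injectivity shows that $\pr{c\cdot v}w_j$ is $f(v,w)$ times an element depending only on $c$. The same is true if $t_j=0$. In that case $W$ is odd of dimension $2$, so every supersymmetric bilinear map on $W$ is a multiple of $f$. This defines $\varphi$ and $\tau$ and proves the first four formulas. Finally, $\varphi\tau(a)\cdot u=ta\cdot u$ gives $\varphi\tau=t\,{\rm id}$, and $(\varphi(b)\cdot u)\circ v=(b\cdot u)\circ v$ gives $\tau\varphi=t\,{\rm id}$.
\end{proof}

\begin{Lem}\label{N}
Let $N=\{n\in U_1:n\circ W=0\}$. Then $U_1=U_2\cdot W\oplus N$, and $N=0$ if $t\ne1$. Moreover, for $a,a'\in U_2$, $b\in U_0$ and $n\in N$,
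\[
(U_+\cdot W)\circ N=0,\qquad U_+\cdot N+\delta N\subseteq N,\qquad b\cdot n=\varphi(b)\cdot n,\qquad a\cdot a'\cdot n=a'\cdot a\cdot n .
\]
\end{Lem}
\begin{proof}
Since $f$ is nondegenerate, $U_1=U_2\cdot W\oplus N'$, where $N'=\{n:\pr nW_2=0\}\supseteq N$. If $t\ne1$, then $N'=0$ by Lemmas \ref{rigid} and \ref{phitau}.

Let $t=1$, so that $\tau=\varphi^{-1}$. For $n\in N'$, Lemma \ref{PJ}, 4) gives $\varphi(n\circ v)\cdot u+\varphi(n\circ u)\cdot v=0$. Taking $u$ linearly independent of $v$, we get $n\circ v=0$. Thus $N'=N$.

The derivations $D_{v,w}$ kill $U_+$ and $N$. Applying $D_{v,w}$ to $(c\cdot u)\circ n\in U_+$, we get $(c\cdot D_{v,w}u)\circ n=0$. Hence $(U_+\cdot W)\circ N=0$. Now $U_+\cdot N\subseteq N$ by Lemma \ref{PJ}, 2) and 3), and $\delta N\subseteq N$ by Lemma \ref{PU}, 1).

It follows that $D_{n,v}b=0$, so $D_{n,v}(b\cdot w)=b\cdot D_{n,v}w$. This equality reads
\[
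\tfrac12f(v,w)(\varphi(b)+b)\cdot n=f(v,w)\,b\cdot n,
\]
so $b\cdot n=\varphi(b)\cdot n$. The last formula holds because the actions of $U_2$ and $U_0$ on $U_1$ commute.
\end{proof}

We write $Z$ for the subalgebra $U_2$ of $U$. For $t\ne0$ define a linear bijection
\begin{equation}\label{iso}
Z\otimes A\to U_++Z\cdot W,\qquad a\otimes e_1\mapsto a,\quad a\otimes e_2\mapsto\varphi^{-1}(a),\quad a\otimes u\mapsto a\cdot u .
\end{equation}

\begin{Lem}\label{generic}
Suppose that $t\ne-1$ and that $W$ is not even of dimension $2$. Then $Z$ is associative and supercommutative, and $\varphi$ is a homomorphism. For $a,a'\in Z$, $b\in U_0$, $z\in U_1$ and $u,v\in W$ we have $a\cdot a'\cdot z=(aa')\cdot z$, $b\cdot z=\varphi(b)\cdot z$ and
\begin{equation}\label{prod}
(a\cdot u)(a'\cdot v)=\big(f(u,v)+2f(\delta u,v)\big)aa'+\big(f(u,v)-2f(\delta u,v)\big)\tau(aa')+(aa')\cdot(u\times v).
\end{equation}
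If $t\ne0$, then \eqref{iso} is an isomorphism onto a subalgebra of $U$.
\end{Lem}
\begin{proof}
The derivation $E=D_{a,a'}$ kills $e$, and by Lemma \ref{kill} it commutes with all $D_{w,w'}$. Hence the bilinear map $(u,v)\mapsto\pr{Eu}v_2$ is skew and $\mathfrak{osp}(W)$-invariant. Since $\Lambda^2W\cong\mathfrak{osp}(W)$ is perfect, this map is zero, that is, $EW\subseteq N$. Then $EW=ED_{W,W}W\subseteq D_{W,W}N=0$.

By Lemma \ref{PU}, 4), we get $\{a,a'\}\cdot W=0$, so $\{a,a'\}=0$. The same formula now gives $E\delta U_1=0$. Hence for $a''\in Z$
\[
0=E(a''\cdot\delta u)=(Ea'')\cdot\delta u .
\]
Since $\delta W\ne0$, it follows that $Ea''=0$. So $Z$ is associative and supercommutative. Also $E$ kills $Z\cdot W$, and it kills $N$ by Lemma \ref{N}. Now Lemma \ref{PJ}, 1) gives $a\cdot a'\cdot z=(aa')\cdot z$.

We have $b\cdot a\cdot u=a\cdot\varphi(b)\cdot u=\varphi(b)\cdot a\cdot u$, so $b\cdot z=\varphi(b)\cdot z$ for all $z\in U_1$. By Lemmas \ref{PJ}, 1) and \ref{PU}, 4), $(bb')\cdot u=(\varphi(b)\varphi(b'))\cdot u$. Thus $\varphi$ is a homomorphism.

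Lemma \ref{PJ}, 2) and 3) gives $(a\cdot u)\circ(a'\cdot v)=f(u,v)(aa'+\tau(aa'))$, and \eqref{prod} follows from Lemma \ref{PU}, 3). By Lemma \ref{PU}, 2), for $c\in U_+$ we have
\begin{equation}\label{cz}
cz=\tfrac12c\cdot z+\bar c\cdot\delta z,\qquad zc=\tfrac12c\cdot z-\bar c\cdot\delta z .
\end{equation}
Formulas \eqref{prod} and \eqref{cz} show that \eqref{iso} is multiplicative.
\end{proof}

In the two remaining cases $\delta|_W$ is invertible and traceless. If $\F$ is closed under square roots, a mutation makes its eigenvalues $\pm\frac12$. Then $A$ becomes $M_{1,1}(\F)$ or $M_2(\F)$.

\begin{Lem}\label{matrix}
If $A=M_{1,1}(\F)$ or $A=M_2(\F)$, then $Z$ is associative and \eqref{iso} is an isomorphism onto a subalgebra of $U$.
\end{Lem}
\begin{proof}
Let $x=e_{12}$ and $y=e_{21}$. Then $\delta$ acts as $\frac12$ on $U_+\cdot x$ and as $-\frac12$ on $U_+\cdot y$. Lemmas \ref{PJ}, 1) and \ref{PU}, 4) give
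\[
(aa')\cdot z=a\cdot a'\cdot z\quad(z\in Z\cdot x),\qquad (aa')\cdot z=a'\cdot a\cdot z\quad(z\in Z\cdot y),
\]
and $(bb')\cdot y=b\cdot b'\cdot y$ for $b,b'\in U_0$. The first formula shows that $Z$ is associative. Also
\[
b\cdot a\cdot x=(a\varphi(b))\cdot x,\qquad b\cdot a\cdot y=(\varphi(b)a)\cdot y .
\]
Hence $\varphi$ is an isomorphism, and by \eqref{cz} the map \eqref{iso} respects all products with a factor in $U_+$.

Since $W\times W=0$, the product $\times$ vanishes on $Z\cdot W$. Thus, for $v\in W$, Lemmas \ref{PU}, 3) and \ref{PJ}, 3) give
\begin{align*}
(a\cdot x)(a'\cdot v)&=2\pr{a\cdot x}{\varphi^{-1}(a')\cdot v}_2=2\pr{(aa')\cdot x}v_2=2f(x,v)\,aa',\\
(a\cdot y)(a'\cdot v)&=2\pr{a\cdot y}{a'\cdot v}_0=2\pr{(aa')\cdot y}v_0=2tf(y,v)\,\varphi^{-1}(aa').
\end{align*}
These are the images of $aa'\otimes xv$ and $aa'\otimes yv$.
\end{proof}

\subsection{The superalgebras \texorpdfstring{$D_t(\alpha,\beta,\gamma)$ and $K_3(\alpha,\beta,\gamma)$}{Dt and K3}}
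For $t\ne0,1$ we have $N=0$. So the lemmas above give a short proof of Popov's theorem, and its first part now holds over any field of characteristic $\neq 2$.

\begin{Th}[\cite{Pop}]\label{thD}
Let $A$ be a unital subalgebra of $U$.\\
$1)$ If $A=D_t(\alpha,\beta,\gamma)$ is not supercommutative and $t\ne0,\pm1$, then $U\cong Z\otimes A$ with $Z$ associative and supercommutative.\\
$2)$ If $A=M_{1,1}(\F)^{(\lambda)}$, then $U\cong(Z\otimes M_{1,1}(\F))^{(\lambda)}$ with $Z$ associative.
\end{Th}

We turn to $t=0$. Let $K=K_3(\alpha,\beta,\gamma)\subset D_0(\alpha,\beta,\gamma)$.

\begin{Def}
Let $Z$ be a unital associative supercommutative superalgebra and $B$ a noncommutative Jordan superalgebra. Let $\varphi:B\to Z$ be a homomorphism and $\tau:Z\to B$ an even linear map such that
\begin{equation}\label{tau}
\varphi\tau=0,\qquad \tau(1)=0,\qquad b\tau(a)=\tau(a)b=\tau(\varphi(b)a)\quad (a\in Z,\ b\in B).
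\end{equation}
We denote by $H(Z,B,\varphi,\tau)$ the space $(Z\otimes K)\oplus B$ with the following product. The space $B$ is a subalgebra, and for $k\in K$, $u,v\in W$,
\begin{gather*}
b(a\otimes k)=\varphi(b)a\otimes e_2k,\qquad (a\otimes k)b=a\varphi(b)\otimes ke_2,\\
(a\otimes u)(a'\otimes v)=aa'\otimes uv+\big(f(u,v)-2f(\delta u,v)\big)\tau(aa').
\end{gather*}
The remaining products are those of $Z\otimes K$.
\end{Def}

\begin{Th}\label{thK3}
Suppose that $K=K_3(\alpha,\beta,\gamma)$ is not supercommutative. Then the noncommutative Jordan superalgebras containing $K$ are exactly the superalgebras $H(Z,B,\varphi,\tau)$.
\end{Th}
\begin{proof}
Let $K\subseteq U$. Adjoin a unit to $U$ and put $e_2=1-e_1$. The resulting superalgebra contains $D_0(\alpha,\beta,\gamma)$ as a unital subalgebra. Put $Z=U_2$ and $B=U_0$. By Lemmas \ref{phitau}--\ref{generic}, the product of $U$ has the required form, $\varphi\tau=0$ and $\tau(1)=0$. Moreover,
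\[
\pr{b\cdot a\cdot u}v_0=\pr{a\cdot u}{b\cdot v}_0=f(u,v)\tau(\varphi(b)a).
\]
By Lemma \ref{PJ}, 2), this gives $b\circ\tau(a)=\tau(\varphi(b)a)$ and $D_{a\cdot u,v}b=0$. Then $\{b,\tau(a)\}=0$ by Lemma \ref{PU}, 5). Hence \eqref{tau} holds.

Conversely, let $Z,B,\varphi,\tau$ be given. The defining identities of $D_s(\alpha,\beta,\gamma)$ hold identically in $s$, so we may form this superalgebra over the ring $Z[s]/(s^2)$. Its quotient by the ideal $sZ\otimes K$ is a noncommutative Jordan superalgebra
\[
\widetilde U=(Z\otimes K)\oplus Ze_2\oplus sZe_2 .
\]
The projection $\pi:\widetilde U\to Ze_2\cong Z$ is a homomorphism. The pairs $(b,w)$ with $\varphi(b)=\pi(w)$ form a subalgebra of $B\times\widetilde U$, which is $B\oplus(Z\otimes K)\oplus sZe_2$ as a space. Map it onto $H(Z,B,\varphi,\tau)$ by the identity on the first two summands and by $sae_2\mapsto\tau(a)$ on the third. By \eqref{tau} this is a homomorphism. So $H(Z,B,\varphi,\tau)$ is noncommutative Jordan. Since $\tau(1)=0$, it contains $1\otimes K$ as a subalgebra.
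\end{proof}

\subsection{The superalgebra \texorpdfstring{$U(V,f,\star)$}{U(V,f,*)}}
Let $A=U(V,f,\star)$ with $\star\ne0$. If $V$ is even of dimension $3$, we first pass to a mutation and assume that $A=M_2(\F)$.

\begin{Def}
Suppose that the following data are given:\\
$1)$ a unital associative superalgebra $Z$, which is supercommutative unless $A=M_2(\F)$;\\
$2)$ a unital $Z$-module $N$ annihilated by the supercommutators $[Z,Z]$;\\
$3)$ an even supersymmetric $Z$-bilinear form $g$ on $N$ with values in the supercenter of $Z$;\\
$4)$ an even linear map $\rho:V\to\End_ZN$ with $g(\rho_vn,n')=-g(n,\rho_vn')$;\\
$5)$ a $Z$-bilinear superanticommutative product $*$ on $N$ with $g(n*n',n'')=g(n,n'*n'')$.\\
Define $\mu(n,n')\in Z\otimes V$ by $f(\mu(n,n'),v)=g(\rho_vn,n')$ for all $v\in V$. We denote by $A(Z,N)$ the superalgebra $(Z\otimes A)\oplus N$ in which $Z\otimes A$ is a subalgebra and
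\begin{gather*}
(a\otimes1)n=n(a\otimes1)=an,\qquad (a\otimes v)n=-n(a\otimes v)=a\rho_vn,\\
nn'=g(n,n')\otimes1+\mu(n,n')+n*n'.
\end{gather*}
\end{Def}

If $Z$ is supercommutative, then $A(Z,N)$ is the quadratic $Z$-superalgebra built from the module $(Z\otimes V)\oplus N$, the form $f\perp g$, and a superanticommutative product for which this form is invariant.

\begin{Th}\label{thQuad}
Let $\F$ be closed under square roots. The noncommutative Jordan superalgebras containing $A$ as a unital subalgebra are exactly the superalgebras $A(Z,N)$.
\end{Th}
\begin{proof}
Let $A\subseteq U$. By Lemmas \ref{N}--\ref{matrix}, $U=(Z\otimes A)\oplus N$, where $Z\otimes A$ is a subalgebra and $Z$ satisfies 1). Write $\hat a=a\otimes1=a+\varphi^{-1}(a)$. Lemmas \ref{N} and \ref{PU} give
\[
\hat a\circ n=a\cdot n,\qquad \{\hat a,N\}=0,\qquad (Z\otimes V)\circ N=0,\qquad \{a,a'\}\cdot N=0 .
\]
In particular $N$ is a module as in 2), and $N=\{u\in U:u\circ V=0\}$.

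Put $g(n,n')=\pr n{n'}_2$. Lemma \ref{PJ}, 4) for $(n,n',u)$, $u\in W$, gives $n\circ n'=g(n,n')\otimes1$. Since $a\cdot n=\varphi^{-1}(a)\cdot n$, Lemma \ref{PJ}, 3) gives $g(a\cdot n,n')=g(n,a\cdot n')$. By Lemma \ref{PJ}, 2), we get $D_{n,n'}a=0$ and $g(a\cdot n,n')=a\circ g(n,n')$. By Lemma \ref{PU}, 5), the values of $g$ are central. This proves 3).

Let $v,v'\in V$. Applying $X_v$ to $n\circ v'=0$, we get $\{v,n\}\circ v'=0$. So $\rho_v=X_v|_N$ maps $N$ to itself. As $\{\hat a,V+N\}=0$, the Leibniz rule shows that $\rho_v$ is $Z$-linear and skew, and that
\[
\{a\otimes v,n\}=\{\hat a\circ v,n\}=a\cdot\rho_vn .
\]
Applying $X_n$ to $n'\circ v=0$, we get $\{n,n'\}\circ v=g(\rho_vn,n')\otimes1$. Hence $\{n,n'\}=\mu(n,n')+n*n'$ with $n*n'\in N$. Finally, 5) follows from the Leibniz rule for $X_{n'}(\hat a\circ n)$ and for $X_n(n'\circ n'')=0$. Thus $U=A(Z,N)$.

Conversely, let first $Z$ be supercommutative. Then $A(Z,N)^{(+)}$ is the Jordan superalgebra of the form $f\perp g$. Every $X_u$ kills $Z$ and is skew with respect to this form, so it is a derivation.

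Now let $A=M_2(\F)$ and let $Z$ be arbitrary. The span $I$ of $g(N,N)$ is a central ideal of $Z$, so $[Z,Z]I=0$. Let $\bar Z$ be the quotient of $Z$ by the ideal generated by $[Z,Z]$. Form the semidirect products $Z\ltimes I$ and $\bar Z\ltimes I$, with multiplication $(a,i)(a',i')=(aa',ai'+a'i+ii')$. Let them act on $N$ by $(a,i)n=an+in$, and let $g$ take its values in the second summand. Then $A(Z\ltimes I,N)$ embeds in the product of the associative superalgebra $Z\otimes A$ and the superalgebra $A(\bar Z\ltimes I,N)$. Since $\bar Z\ltimes I$ is supercommutative, $A(Z\ltimes I,N)$ is noncommutative Jordan. The homomorphism $(a,i)\mapsto a+i$ maps it onto $A(Z,N)$.
\end{proof}

\section{Coordinatization for Kantor doubles}

We first show that a single derivation is enough to recognize a Kantor double. The Peirce decomposition is taken with respect to $e=e_1\in D_{-1}$, and $h=x\circ y=e_1-e_2$.

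\begin{proposition}\label{recog}
Let a Jordan superalgebra $J$ contain $D_{-1}$ as a unital subalgebra. Suppose that $J$ has an even derivation $\delta$ with
\[
\delta J_+=0,\qquad \delta x=y,\qquad \delta y=0 .
\]
Then $P=\ker D_{y,h}$ is an associative subalgebra of $J$, and $J=P\oplus P\circ x$ is the Kantor double of a Jordan bracket on $P$.
\end{proposition}
\begin{proof}
\emph{Step 1.} For $z,w\in J_1$ the derivation $D_{z,w}$ preserves $J_+$. Hence $[\delta,D_{z,w}]=D_{\delta z,w}+D_{z,\delta w}$ kills $J_+$. Let $c\in J_+$; by the sign rule we may assume that $c$ is even. Since $D_{h,c}=0$, identity \eqref{cyc} for $(c,x,y)$ gives $D_{c\cdot x,y}=D_{c\cdot y,x}$. Taking $(z,w)=(c\cdot x,y)$ and $(z,w)=(c\cdot x,x)$, we obtain
\begin{equation}\label{H}
D_{c\cdot y,v}J_+=0\qquad(c\in J_+,\ v\in W).
\end{equation}
In particular, $D_{y,y}$ and $D_{y,x}$ kill $J_+$. They kill $W$ by \eqref{osp}, so they vanish on $J$ by Lemma \ref{rigid}, 1). Thus $T_y^2=0$ and $T_xT_y=-T_yT_x$.

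Write $\ker T_y=I_+\oplus I_1$, with $I_+\subseteq J_+$ and $I_1\subseteq J_1$. Then $J_+\cdot y\subseteq I_1$, and $T_x$ maps each of $I_+$, $I_1$ into the other. For $p\in I_1$, Lemma \ref{PJ}, 4) for $(x,y,p)$ gives $2p=\pm\overline{p\circ x}\cdot y$. Since $(p\circ x)\cdot y=0$, we get
\begin{equation}\label{pform}
p=\pm\pr px_2\cdot y=\mp\pr px_0\cdot y .
\end{equation}
Therefore $I_1=J_2\cdot y=J_0\cdot y$.

\emph{Step 2.} Let $\{i,j\}=\{0,2\}$, $c,c'\in J_i$ and $p\in I_1$. By \eqref{H} and Lemma \ref{PJ}, 2),
\begin{equation}\label{lin}
\pr{c\cdot p}v_i=c\circ\pr pv_i=\pr p{c\cdot v}_i\qquad(v\in W).
\end{equation}
For $v=y$ this gives $\pr p{J_i\cdot y}_i=0$ for both values of $i$. Hence $I_1\circ I_1=0$. Next, $\pr{c\cdot p}y_i=0$ and $\pr{c\cdot p}y_j=\pr p{c\cdot y}_j=0$, so $J_+\cdot I_1\subseteq I_1$.

Up to sign, $\pr yx_i$ is the unit of $J_i$. So \eqref{lin} with $v=x$ shows that $c\cdot y=0$ implies $c=0$. Together with \eqref{pform}, it also shows that $c\cdot c'\cdot y=(c\circ c')\cdot y$. Now $I_1=J_j\cdot y$, and the actions of $J_i$ and $J_j$ commute. It follows that all elements of $J_+$ act on $I_1$ by commuting operators. In particular $I_+\cdot J_+\cdot y=J_+\cdot I_+\cdot y=0$. We have proved that
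\begin{equation}\label{sq}
I_1\circ I_1=0,\qquad I_+\circ I_1=0 .
\end{equation}

\emph{Step 3.} The odd derivation $\partial=D_{y,h}$ acts by $\partial c=y\circ\bar c$ on $J_+$ and by $\partial z=-\overline{y\circ z}$ on $J_1$. Hence $\partial^2=0$, $\partial x=1$ and $P=P_+\oplus I_1$, where $P_+=\overline{I_+}$. From $\partial T_x+T_x\partial={\rm id}$ we get $J=P\oplus P\circ x$, and $T_x$ is injective on $P$.

We claim that $D_{p,x}P=0$ for $p\in P$. Let $p\in I_1$. Then $D_{p,x}$ kills $P_+$ by \eqref{H}, and it kills $I_1$ by \eqref{sq}. Let $p\in P_+$. Then $D_{p,x}=D_{e,r}$ by Lemma \ref{PJ}, 5), where $r=\bar p\cdot x\in I_1$. By \eqref{sq}, $D_{e,r}$ kills $I_1$, and $D_{e,r}q=-\frac12r\circ\bar q=0$ for $q\in P_+$. The claim follows. It means that
\begin{equation}\label{mod}
p\circ(q\circ x)=(p\circ q)\circ x\qquad(p,q\in P).
\end{equation}

\emph{Step 4.} We show that $D_{p,q}P=0$ for $p,q\in P$, that is, that $P$ is associative. If $p\in P_+$ and $q\in I_1$, then $D_{p,q}=D_{e,\bar p\cdot q}=0$ by \eqref{sq}. If $p,q\in I_1$, the assertion follows from $P\circ I_1\subseteq I_1$ and $I_1\circ I_1=0$. If $p,q\in P_+$, then $D_{p,q}I_1=0$ by Step 2. In this case $(D_{p,q}c)\cdot y=D_{p,q}(c\cdot y)=0$ for $c\in J_i$, $i=0,2$, so $D_{p,q}J_+=0$.

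Finally, \eqref{mod} shows that $\partial$ kills $(p\circ x)\circ(q\circ x)$. So $\jb pq=(-1)^{|q|}(p\circ x)\circ(q\circ x)$ lies in $P$, and $J=\Kan(P)$.
\end{proof}

\begin{Th}\label{thKan}
Let $A=K(\Gamma_n,\omega)$, where $n\ge2$, or $n=1$ and $\omega\ne0$. The noncommutative Jordan superalgebras containing $A$ as a unital subalgebra are exactly the superalgebras $K(P,\omega)$, where $P$ is a superalgebra with a Jordan bracket containing $(\Gamma_n,\jb\cdot\cdot)$ as a unital subalgebra.

In particular, every Jordan superalgebra containing $\Kan(n)$, $n\ge2$, as a unital subalgebra is a Kantor double.
\end{Th}
\begin{proof}
Let $A\subseteq U$ and $J=U^{(+)}$. We find a derivation as in Proposition \ref{recog}. For $n=1$ we take $-2\omega^{-1}X_e$.

Let $n\ge2$. Put $y=\xi_1$, $\eta=\xi_2$ and $w=(\eta y)x$. Then $h\circ\eta=-w$ and $h\circ w=-\eta$, so $\eta,w\in J_+$ and $\bar w=-\eta$. We have $w=\eta y\circ x$ and $w\circ x=w\circ\eta y=0$. Hence \eqref{cyc} for $(\eta y,x,w)$ gives $D_{w,w}=0$ on $J$; for bimodules this was observed in \cite{FS}. On $J_2$ and on $J_0$ the derivation $D_{w,\eta}$ coincides with $D_{w,w}$ up to sign, so it kills $J_+$. Moreover,
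\[
D_{w,\eta}x=w\circ\eta x=-\jb{\eta y}\eta=-y,\qquad D_{w,\eta}y=0 .
\]
So we may take $-D_{w,\eta}$.

Thus $J=\Kan(P)$ with $P=\ker D_{y,h}$. This derivation kills $\Gamma_n$, so $\Gamma_n\subseteq P$, and the two Jordan brackets agree on $\Gamma_n$. The brackets of $U$ and of $K(P,\omega)$ agree on $D_{-1}$, so they are equal by Lemma \ref{rigid}. The converse was checked in Section \ref{examples}.
\end{proof}

\section{Coordinatization for \texorpdfstring{$\Gamma_n(\mathcal D)$}{the nodal superalgebras}}

\begin{Th}\label{thNodal}
Let the characteristic of $\F$ be different from $2$ and $3$. If $U$ contains $A=\Gamma_n(\mathcal D)$, $n\ge2$, as a unital subalgebra, then $U^{(+)}$ is associative. In other words, $U$ is a generic Poisson superalgebra.
\end{Th}

In this section the product $a\circ u$, for $a\in A$ and $u\in U$, is written as $au$. Let $V$ be the span of the odd generators of $\Gamma_n$, and let $\m$ be the maximal ideal of $\Gamma_n$. For $a,b\in V$ let $g(a,b)$ be the constant term of $\{a,b\}$. This is a symmetric form on $V$.

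The rank of $g$ is at least $2$. Otherwise we could choose the generators so that $\xi_2,\dots,\xi_n$ lie in the radical of $g$. The ideal of $\Gamma_n$ that they generate contains $\m^2$, so it would be a proper ideal of $A$. From now on we use only this bound on the rank. Extending scalars, choose $\xi_+,\xi_-\in V$ with $g(\xi_+,\xi_-)=1$ and $g(\xi_\pm,\xi_\pm)=0$.

\begin{Lem}\label{cramer}
Let $\lambda$ be a linear map from $V$ or from $A$ to a space on which the $T_{\{a,w\}}$, $a,w\in V$, act as commuting operators with $T_{\{a,w\}}-g(a,w)$ nilpotent. If $T_{\{b,w\}}\lambda(a)=\pm T_{\{a,w\}}\lambda(b)$ for all homogeneous $a,b,w$ in the domain of $\lambda$, then $\lambda=0$.
\end{Lem}
\begin{proof}
The choices $(a,b,w)=(\xi_\pm,\xi_\mp,\xi_\pm)$ express each of $\lambda(\xi_+)$, $\lambda(\xi_-)$ as the image of the other under one of two commuting nilpotent operators. So both vanish. Now take $b=\xi_+$ and $w=\xi_-$.
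\end{proof}

Let $\mathcal M\subseteq\End U$ be the algebra generated by the $T_a$, $a\in A$. Let $\mathcal R$ be its ideal generated by $T_\m$, and let $\mathfrak d$ be the finite-dimensional space spanned by the $D_{a,b}$, $a,b\in A$. Since $A^{(+)}$ is associative, the derivations in $\mathfrak d$ kill $A$. Hence $\mathfrak d$ lies in the supercenter of $\mathcal M$. For $a,b,w\in A$ put
\[
S(a,b)=T_aT_b-T_{ab},\qquad \Phi_w(a,b)=[S(a,b),T_w]=T_aD_{b,w}+T_bD_{a,w}-D_{ab,w}.
\]
The Leibniz rule says that $X_{ab}=T_aX_b+T_bX_a$. Its commutator with $T_c$ gives
\[
S(a,\{b,c\})+S(b,\{a,c\})+D_{a,c}X_b+D_{b,c}X_a=0 .
\]
A second commutator, with $T_w$, gives
\begin{equation}\label{star}
\Phi_w(a,\{b,c\})+\Phi_w(b,\{a,c\})+D_{a,c}T_{\{b,w\}}+D_{b,c}T_{\{a,w\}}=0\qquad(a,b,c,w\in A).
\end{equation}

\begin{Lem}\label{radical}
The ideal $\mathcal R$ annihilates every irreducible $\mathcal M$-supermodule.
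\end{Lem}
\begin{proof}
We compute in the image of $\mathcal M$ in the endomorphisms of such a module. There every homogeneous nilpotent supercentral element is zero. In particular, every odd supercentral element is zero, since its square vanishes.

Let $u\in\m^2$ be an even monomial. Then $u^2=0$, so $T_u^3=0$ by \eqref{jord}. For odd $w$ we have $D_{u,w}=0$. For even $w$, three commutators of $T_u^3$ with $T_w$ give $6D_{u,w}^3=0$, so again $D_{u,w}=0$. Thus $T_u$ is central and nilpotent, and $T_u=0$.

Let $a,b,c,w\in A$ be odd. The expression $D_{abc,w}$ is supersymmetric in $b,c$. By \eqref{cyc} for $(ab,c,w)$ and the equality $T_{ab}=0$, it is superskew in $c,w$. Therefore it is zero. For even $w$ it is odd, so it is zero as well. Hence $T_{abc}$ is odd and supercentral, and we conclude that $T_{\m^2}=0$.

For $a,b,c,w\in V$ we have $\{b,c\},\{a,c\}\in\F+\m^2$, so the first two terms of \eqref{star} vanish. Lemma \ref{cramer} now gives $D_{V,V}=0$. So $T_V$ is odd and supercentral, and $T_V=0$.
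\end{proof}

\begin{Lem}\label{assocmod}
$S(a,b)=0$ for all $a,b\in A$.
\end{Lem}
\begin{proof}
We first show that $\mathfrak d=0$. The left ideal $\mathcal M\mathfrak d$ is finitely generated, so if it is nonzero, it has an irreducible quotient. By Lemma \ref{radical} it is enough to prove that $\mathcal M\mathfrak d=\mathcal R\mathfrak d$.

Let $d(a,b)$ be the class of $D_{a,b}$ modulo $\mathcal R\mathfrak d$. By \eqref{jord}, $T_{\m^3}$ lies in the span of products of two or three operators from $T_\m$. Hence $d(\m^3,A)=0$, and \eqref{cyc} gives $d(\m^2,\m^2)=0$. For $a,u\in\m$ the class of $\Phi_w(a,u)$ is $-d(au,w)$, and $\Phi_w(a,1)=0$. So for $a,b,c,w\in V$ the first two terms of \eqref{star} have class zero, and Lemma \ref{cramer} gives $d(V,V)=0$.

It remains to show that the trilinear map $E(a,b,c)=d(a,bc)$ on $V$ is zero. It is skew in $b,c$, and its cyclic sum vanishes by \eqref{cyc}. Take $a,b,w\in V$ and $c\in V^2$ in \eqref{star}, and put $p=ab$. We obtain
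\[
d(\{p,w\},c)+d(w,\{p,c\})=0 .
\]
This says that $E$ is invariant under the operators $R_{a,b}:v\mapsto g(b,v)a-g(a,v)b$, acting on its three arguments as derivations.

Let $\zeta,\zeta',\zeta''\in V$ be orthogonal to $\xi_\pm$. The operator $R_{\xi_+,\xi_-}$ has eigenvalue $\pm1$ on $\xi_\pm$ and eigenvalue $0$ on $\zeta$. By invariance and skewness, the only values of $E$ left to consider are
\[
E(\zeta,\xi_+,\xi_-),\qquad E(\xi_+,\xi_-,\zeta),\qquad E(\xi_-,\zeta,\xi_+),\qquad E(\zeta,\zeta',\zeta'').
\]
Applying $R_{\zeta,\xi_-}$ to $(\xi_+,\xi_+,\xi_-)$ and $R_{\zeta,\xi_+}$ to $(\xi_-,\xi_-,\xi_+)$, we see that the first three are equal. Their sum is zero and $3\ne0$, so they vanish. Applying $R_{\zeta,\xi_-}$ to $(\xi_+,\zeta',\zeta'')$ shows that the fourth vanishes too. Thus $\mathfrak d=0$, and $\mathcal M$ is supercommutative.

Expanding $X_{(ab)c}=X_{a(bc)}$ now gives $S(a,b)X_c=S(c,b)X_a$. The commutator with $T_w$ gives $S(a,b)T_{\{c,w\}}=S(c,b)T_{\{a,w\}}$. The operators $T_u$, for even monomials $u\in\m^2$, commute and are nilpotent. So Lemma \ref{cramer} applies and gives $S(a,b)=0$.
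\end{proof}

\begin{proof}[Proof of Theorem \ref{thNodal}]
By Lemma \ref{assocmod}, $U$ is an associative $\Gamma_n$-module. Let $a,b,w\in A$ and $u,v\in U$, and put $B_a(u,v)=D_{a,u}v$. Since $D_{a,u}b=S(a,b)u=0$, the map $B_a(u,v)$ is $\Gamma_n$-linear in $v$. Apply the derivation $X_v$ to the relations $D_{a,b}=0$ and $D_{a,u}b=0$. Using $D_{z,u}b=B_b(u,z)-B_b(z,u)$, we get
\begin{gather}
B_a(X_bv,u)=B_b(X_av,u),\label{B1}\\
B_a(u,X_bv)+B_b(u,X_av)=B_b(X_av,u).\label{B2}
\end{gather}

Fix $w$ and put $\Delta_a(u,v)=B_a(wu,v)-wB_a(u,v)$. This is $\Gamma_n$-linear in $v$. Replacing $u$ by $wu$ in \eqref{B2}, we obtain $\Delta_a(u,X_bv)+\Delta_b(u,X_av)=0$. Now replace $v$ by $w'v$, $w'\in A$. Since $X_b(w'v)=\{b,w'\}v+w'X_bv$, we get
\[
\{b,w'\}\Delta_a(u,v)+\{a,w'\}\Delta_b(u,v)=0 .
\]
By Lemma \ref{cramer}, $\Delta_a=0$, so $B_a$ is $\Gamma_n$-bilinear. Replacing $v$ by $wv$ in \eqref{B1}, we get $\{b,w\}B_a(v,u)=\{a,w\}B_b(v,u)$. Lemma \ref{cramer} then gives $B_a=0$.

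Thus $A$ lies in the center $C$ of $U^{(+)}$. The center is a subalgebra invariant under all derivations, so $\{C,U\}\subseteq C$. For every $u\in U$ we therefore have
\[
\{\xi_+,\xi_-\}u=\{\xi_+,\xi_-u\}+\xi_-\{\xi_+,u\}\in C .
\]
Since $\{\xi_+,\xi_-\}$ is invertible in $\Gamma_n$, it follows that $C=U$.
\end{proof}

\section{Representations and Kronecker factorization}

\subsection{Bimodules}
Applying the theorems above to split null extensions, we obtain all bimodules, with no restriction on their dimension. Bimodules over a unital superalgebra are assumed to be unital.

\begin{Th}\label{thMod}
Under the hypotheses of Theorems \ref{thK3}, \ref{thQuad}, \ref{thKan} and \ref{thNodal} respectively, the following statements hold.\\
$1)$ Bimodules over $K_3(\alpha,\beta,\gamma)$ are equivalent to pairs of superspaces $M_0,M_2$ with even maps $\varphi:M_0\to M_2$ and $\tau:M_2\to M_0$ such that $\varphi\tau=0$ and $\tau\varphi=0$. Up to opposites there are four indecomposable bimodules, of dimensions $1,3,4,4$.\\
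$2)$ A bimodule over $A=U(V,f,\star)$ is a direct sum of copies of $\Reg(A)$, copies of its opposite, and a bimodule $N$ with $V\circ N=0$. The bimodules $N$ are equivalent to supermodules over the tensor algebra of $V$.\\
$3)$ Bimodules over $K(\Gamma_n,\omega)$ are equivalent to supermodules over the polynomial ring $\F[d]$, with $d$ even.\\
$4)$ Bimodules over $\Gamma_n(\mathcal D)$ are equivalent to associative $\Gamma_n$-supermodules with odd operators $X_1,\dots,X_n$, subject only to the relations $[X_i,T_a]=T_{\{\xi_i,a\}}$ for $a\in\Gamma_n$.
\end{Th}
\begin{proof}
Let $M$ be a bimodule and $U=A\oplus M$ the split null extension. All the data in the coordinatization theorems are defined by multiplication with elements of $A$, so they depend functorially on $M$.

1) Here $Z=\F\oplus M_2$, $B=M_0$, and all products inside $M$ vanish. Conditions \eqref{tau} become $\varphi\tau=0$ and $\tau\varphi=0$. Such a pair is a direct sum of pairs of four types: a one-dimensional $M_0$, a one-dimensional $M_2$, and two one-dimensional spaces identified by $\varphi$ or by $\tau$.

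2) Here $Z=\F\oplus(Z\cap M)$ and $N\subseteq M$. Hence $g=0$, $*=0$ and $(Z\cap M)N=0$, and the map $\rho$ is arbitrary.

3) We have $U=K(P,\omega)$, with $P=\Gamma_n\oplus M'$ and $M=M'\oplus M'x$. Put $d=\jb1\cdot$ and $\nabla_i=-\jb{\xi_i}\cdot$. By \eqref{KMid}, these are pairwise supercommuting derivations of $P$, and all $\nabla_i^2$ vanish. Also $d\xi_j=0$ and $\nabla_i\xi_j=\delta_{ij}$. So the $\xi_i$ and $\nabla_i$ make $M'$ a module over the matrix superalgebra $\End\Gamma_n$. Thus $M'=\Gamma_n\otimes M^0$, where $M^0=M'\cap\bigcap_i\ker\nabla_i$ is an $\F[d]$-supermodule. By the first identity in \eqref{KMid}, $M^0$ determines $M$.

Conversely, given $M^0$, let $Z=\F\oplus M^0$ with $M^0M^0=0$, and regard $d$ as a derivation of $Z$. The commuting derivations $q^{-1}\partial/\partial q$ and $d$ define a Poisson bracket on $Z[q,q^{-1}]$. Consider the Poisson superalgebra $\Gamma_n\otimes Z[q,q^{-1}]$. Replacing $x$ by $qx$ in its Kantor double, we see that $\jb ab'=\jb{qa}{qb}$ is a Jordan bracket. For $\xi_i'=q^{-1}\xi_i$ and $m,m'\in M^0$ we have
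\[
\jb{\xi_i'}{\xi_j'}'=-\delta_{ij},\qquad \jb1m'=dm,\qquad \jb1{\xi_i'}'=\jb{\xi_i'}m'=\jb m{m'}'=0 .
\]
So the subalgebra $P$ generated by $Z$ and the $\xi_i'$ is closed under this bracket. Then $K(P,\omega)$ is the required split null extension.

4) By Theorem \ref{thNodal}, $M$ is an associative $\Gamma_n$-module, and the operators $X_i=X_{\xi_i}$ satisfy the stated relations. Conversely, since $\Gamma_n$ is free supercommutative, the rule $X_{ab}=T_aX_b+T_bX_a$ extends any such $X_i$ uniquely to operators $X_a$, $a\in\Gamma_n$. These define a bracket on $\Gamma_n\oplus M$.
\end{proof}

\subsection{The main theorem}
Unless $A$ is quasiassociative or supercommutative, nothing is lost by assuming that $A$ and $U$ have the same unit.

\begin{proposition}\label{unit}
Let $A\subseteq U$ be a central simple subalgebra with unit $e$, which is neither quasiassociative nor supercommutative. Then $U=U_2\oplus U_0$ is a direct sum of ideals, and $A$ is a unital subalgebra of $U_2$.
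\end{proposition}
\begin{proof}
Suppose that $U_1\ne0$. For $a\in A$ let $\sigma_a$ be the operator $z\mapsto a\cdot z$ on $U_1$. By Lemmas \ref{PJ}, 1) and \ref{PU}, 4),
\[
\sigma_{ab}=(\tfrac12+\delta)\sigma_a\sigma_b+(\tfrac12-\delta)\sigma_b\sigma_a .
\]
Let $B$ be a simple quotient of the unital associative superalgebra generated by $\delta|_{U_1}$ and the $\sigma_a$. The image $\lambda$ of $\delta$ lies in the even center $\mathbb K$ of $B$, which is a field. Then $\sigma$ induces a nonzero homomorphism from the simple superalgebra $A\otimes\mathbb K$ to $B$ with the product $(\frac12+\lambda)uv+(\frac12-\lambda)vu$. This homomorphism is injective. So $A$ is supercommutative if $\lambda=0$ and quasiassociative if $\lambda\neq0$, a contradiction.
\end{proof}

\begin{Th}\label{thMain}
Let $\F$ be algebraically closed of characteristic $0$. Let $A$ be a simple finite-dimensional noncommutative Jordan superalgebra which is not supercommutative, with $\dim A>2$. Let $U$ be a noncommutative Jordan superalgebra containing $A$, with the same unit if $A$ has one. Then one of the following holds:\\
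$1)$ $A=A_0^{(\lambda)}$, where $A_0$ is $M_{1,1}(\F)$, or $M_{m,n}(\F)$ with $m+n\ge3$, or $Q(n)$ with $n\ge2$, and $U\cong(Z\otimes A_0)^{(\lambda)}$ with $Z$ associative;\\
$2)$ $A=D_t(\alpha,\beta,\gamma)$, $t\ne0,\pm1$, and $U\cong Z\otimes A$ with $Z$ associative and supercommutative;\\
$3)$ $A=K_3(\alpha,\beta,\gamma)$ and $U\cong H(Z,B,\varphi,\tau);$\\
$4)$ $A=U(V,f,\star)$ and, after a mutation of $A$ and $U$, we have $U\cong A(Z,N);$\\
$5)$ $A=K(\Gamma_n,\omega)$ and $U\cong K(P,\omega);$\\
$6)$ $A=\Gamma_n(\mathcal D)$, $n\ge2$, and $U$ is a generic Poisson superalgebra.\\
Conversely, all the superalgebras $U$ in this list are noncommutative Jordan.
\end{Th}
\begin{proof}
We go through the list of Theorem \ref{class}. The mutations of $M_2(\F)$ and the superalgebras $D_1(\alpha,\beta,\gamma)$ are of type $U(V,f,\star)$. A superalgebra $D_{-1}(\alpha,\beta,\gamma)$ is a mutation of $M_{1,1}(\F)$ if $\delta|_W$ is invertible, and is $K(\Gamma_1,\omega)$ otherwise. So $A$ falls under one of 1)--6). Cases 2)--6) are Theorems \ref{thD}, \ref{thK3}, \ref{thQuad}, \ref{thKan} and \ref{thNodal}.

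Case 1) is known, and we recall the argument. After a mutation we may assume that $A=A_0$. If $A_0$ is $M_{1,1}(\F)$ or $Q(2)$, it contains $M_{1,1}(\F)$ as a unital subalgebra, so $U$ is associative by Theorem \ref{thD}. Otherwise the unit of $U$ is a sum of at least three orthogonal idempotents which are pairwise connected with indicator $0$. By the coordinatization theorem of \cite{ps1}, such a superalgebra is associative. In both cases $U\cong Z\otimes A_0$, where $Z$ is the supercentralizer of the central simple subalgebra $A_0$.
\end{proof}

We say that \emph{Kronecker factorization holds} for a unital superalgebra $A$ if there is a mutation $A^{(\lambda)}$ with the following property: whenever $A$ is a unital subalgebra of $U$, we have $U^{(\lambda)}\cong Z\otimes A^{(\lambda)}$ for an associative superalgebra $Z$, with $A^{(\lambda)}$ corresponding to $1\otimes A^{(\lambda)}$.

\begin{Cor}\label{corKron}
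Let $\F$ be algebraically closed of characteristic $0$, and let $A$ be a unital simple finite-dimensional noncommutative Jordan superalgebra which is not supercommutative. The following are equivalent:\\
$1)$ Kronecker factorization holds for $A;$\\
$2)$ every unital bimodule over $A$ is completely reducible;\\
$3)$ $A$ is one of the superalgebras in cases $1)$ and $2)$ of Theorem \ref{thMain}.
\end{Cor}
\begin{proof}
Theorem \ref{thMain} shows that 3) implies 1). Applied to a split null extension, 1) implies 2).

Suppose that 3) fails. If $A$ is $U(V,f,\star)$ or $K(\Gamma_n,\omega)$, then 2) fails by Theorem \ref{thMod}. Otherwise $A=\Gamma_n(\mathcal D)$ with $n\ge1$. Let $M=\Gamma_n\otimes\F[Y]$, where $\F[Y]$ is the free associative algebra on one odd generator. Put
\[
X_1=X_{\xi_1}\otimes1+1\otimes Y,\qquad X_i=X_{\xi_i}\otimes1\quad(i>1).
\]
The construction in the proof of Theorem \ref{thMod}, 4) works for every $n\ge1$, so $M$ is a bimodule. It is generated by $1\otimes1$ and has the infinite descending chain of submodules $\Gamma_n\otimes Y^k\F[Y]$. Hence it is not completely reducible.
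\end{proof}

\begin{Remark}
We do not describe the superalgebras containing $Q(1)$, the case excluded from Theorem \ref{thMain} by the condition $\dim A>2$. They include the associative superalgebras $Z\otimes Q(1)$, all the Kantor doubles $K(P,1)$, and many generic Poisson superalgebras, so Theorem \ref{thNodal} is false for $n=1$. We also leave open whether Theorem \ref{thNodal} holds in characteristic $3$, and we do not treat the additional simple superalgebras of positive characteristic found in \cite{ps3}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Alb} A. A. Albert, Power-associative rings, Trans. Amer. Math. Soc. 64 (1948), 552--593.

\bibitem{FS} O. Folleco Solarte, I. Shestakov, Irreducible representations of the simple Jordan superalgebra of Grassmann Poisson bracket, arXiv:1502.07892.

\bibitem{JacK} N. Jacobson, A Kronecker factorization theorem for Cayley algebras and the exceptional simple Jordan algebra, Amer. J. Math. 76 (1954), 447--452.

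\bibitem{Jac} N. Jacobson, Structure and representations of Jordan algebras, Amer. Math. Soc., Providence, 1968.

\bibitem{Kan} I. L. Kantor, Jordan and Lie superalgebras determined by a Poisson algebra, Amer. Math. Soc. Transl. Ser. 2, 151 (1992), 55--80.

\bibitem{KS} I. Kashuba, V. Serganova, Representations of simple Jordan superalgebras, arXiv:1906.12079.

\bibitem{KM} D. King, K. McCrimmon, The Kantor doubling process revisited, Comm. Algebra 23 (1995), 357--372.

\bibitem{LLS} J. Laliena, V. L\'opez Sol\'{\i}s, I. Shestakov, A coordinatization theorem for the Jordan algebra of symmetric $2\times2$ matrices, arXiv:2402.10556.

\bibitem{LS} V. H. L\'opez Sol\'{\i}s, I. P. Shestakov, On a problem by Nathan Jacobson, Rev. Mat. Iberoam. 38 (2022), 1219--1238.

\bibitem{MZK} C. Mart\'{\i}nez, E. Zelmanov, A Kronecker factorization theorem for the exceptional Jordan superalgebra, J. Pure Appl. Algebra 177 (2003), 71--78.

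\bibitem{McC} K. McCrimmon, Structure and representations of noncommutative Jordan algebras, Trans. Amer. Math. Soc. 121 (1966), 187--199.

\bibitem{Pop} Yu. Popov, Representations of simple noncommutative Jordan superalgebras I, arXiv:1808.02160.

\bibitem{PopT} Yu. Popov, Representations of noncommutative Jordan superalgebras, PhD thesis, Universidade Estadual de Campinas, 2020.

\bibitem{ps1} A. P. Pozhidaev, I. P. Shestakov, Noncommutative Jordan superalgebras of degree $n>2$, Algebra and Logic 49 (2010), 18--42.

\bibitem{ps2} A. P. Pozhidaev, I. P. Shestakov, Simple finite-dimensional noncommutative Jordan superalgebras of characteristic $0$, Siberian Math. J. 54 (2013), 301--316.

\bibitem{ps3} A. P. Pozhidaev, I. P. Shestakov, Simple finite-dimensional modular noncommutative Jordan superalgebras, J. Pure Appl. Algebra 223 (2019), 2320--2344.

\bibitem{SU} I. Shestakov, U. Umirbaev, Representations of the Grassmann Poisson superalgebras, arXiv:2512.00585.

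\end{thebibliography}

\end{document}
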